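# The sharp quenching threshold and optimal rates in model-free data-driven inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conti, Hoffmann and Ortiz proved that thermalized data-driven inference converges if the inverse temperature $\beta\to\infty$ and the data resolution $\varepsilon$ satisfy $\beta\varepsilon^2\to0$. They later obtained the rate $\varepsilon^{1/2}$ in the flat norm. We prove that for sampled data the method converges if and only if $\beta\varepsilon^4\to0$. This holds for every system governed by compatibility and equilibrium, even when its members share one data set. The rate improves to the optimal order $\varepsilon$, apart from two low-dimensional cases where it improves to $\varepsilon\sqrt{\log(1/\varepsilon)}$ and $\varepsilon^{2/3}$. For arbitrary deterministic data we prove corresponding improvements for almost every constraint set. Neither improvement can hold for all data and all constraint sets simultaneously.

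## 1. Setting and previous results

A system has $m$ members, each with local phase space $V=\mathbb R^{2d}$. Put $Z=V^m$ and $N=md$, and fix a scalar product on $Z$ with norm $\|\cdot\|$. The constraint set $E\subset Z$ is an affine subspace of dimension $N$ with direction $E_0$. Member $e$ is made of material $\tau(e)$, and material $a$ has likelihood $L_a:V\to[0,\infty)$, which need not be integrable. The global likelihood is
$$L(y)=\prod_{e=1}^mL_{\tau(e)}(y_e).$$
The case $m=1$ covers likelihoods without product structure.

Put $t=\beta^{-1/2}$, and let $G_t$ be the probability density on $Z$ proportional to $e^{-\|y\|^2/t^2}$. Following [1], the *thermalization* of a measure $\lambda$ on $Z$ is the measure on $Z\times Z$ given by
$$\Theta_\beta\lambda(dy,dz)=G_t(y-z)\,\lambda(dy)\,\mathcal H^N|_E(dz).$$
Set $\mu_\beta=\Theta_\beta(L\,dy)$. The objects to be inferred are
$$\mu_\infty(f)=\int_Ef(z,z)L(z)\,d\mathcal H^N(z),\qquad \nu_\infty=\mu_\infty/|\mu_\infty|,$$
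where $|\cdot|$ denotes total mass. The flat norm is $\|\mu\|_F=\sup\{\mu(f):\|f\|_{BL}\le1\}$, with $\|f\|_{BL}=\max(\|f\|_\infty,\operatorname{Lip}f)$. It metrizes narrow convergence of finite positive measures.

We assume the following.

- **(H1)** Each $L_a$ is bounded and continuous, and $L\not\equiv0$ on $E$.
- **(H2)** $L(y)\le C_0\exp\big(\beta_0\operatorname{dist}(y,E)^2-c_0\|y\|^2\big)$ for some $C_0,\beta_0,c_0>0$.
- **(H3)** There are $d$-dimensional subspaces $\Lambda_a\subset V$ with $E_0\oplus\prod_e\Lambda_{\tau(e)}=Z$.

(H2) is the transversality condition of [2], evaluated at the point of $E$ closest to $y$.

(H3) says that the system is uniquely solvable for *some* linear material laws. It is automatic when $m=1$. It also holds for all the field equations of [1, §2.1], where
$$E_0=\Big\{(B_eu,\sigma_e)_e:\ \sum_ev_eB_e^T\sigma_e=0\Big\},\qquad v_e>0.$$
Indeed, $\sum_ev_e\,\sigma_e\cdot B_eu=0$ on $E_0$, so $\Lambda_a=\{(x,x):x\in\mathbb R^d\}$ works.

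Under (H1) and (H2), $\mu_\beta\to\mu_\infty$ narrowly by dominated convergence [1, Theorem 4.8]. For total error rates we also use the condition
$$\|\mu_\beta-\mu_\infty\|_F\le C\beta^{-1/2}\quad\text{for large }\beta.\tag{R}$$
It is proved in [2, §3.2] that (H2) implies (R) when $L=e^{-\Phi}$ with $\Phi\in C^1$ and $\nabla\Phi$ of polynomial growth.

**Best previous results.** Partition phase space into cells of diameter at most $\varepsilon$, and move the mass of each cell to a data point in it.

- Conti, Hoffmann and Ortiz [1, Theorems 5.1 and 5.5, §§5.2 and 5.4] proved that the thermalized data converge to $\mu_\infty$ if $\beta\to\infty$ and $\beta\varepsilon^2\to0$, under integrability assumptions on $L$.
- The same authors [2, Theorems 1.1 and 1.2] bounded the flat-norm error by $C(\beta^{-1/2}+\beta^{1/2}\varepsilon)$. This gives the schedule $\beta\sim\varepsilon^{-1}$ and the rate $\varepsilon^{1/2}$.

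To my knowledge these results have not been improved. The computations of Prume, Reese and Ortiz [3] use random data, shared by all members made of the same material. They take $1/\beta$ to be the mean squared nearest-neighbour distance. This is the scale $\beta\approx\varepsilon^{-2}$, at which neither result gives convergence.

## 2. New results

Each material $a$ has one data set $(Y_i)_{i\in I_a}$ in $V$, with weights $w_i$. The index sets $I_a$ are disjoint and all the $Y_i$ are independent. We put $n=\varepsilon^{-2d}$ and treat two schemes.

- **(S) One sample per cell.** $V$ is partitioned into countably many Borel cells $A_i$ of diameter at most $\varepsilon$. The weight is $w_i=\int_{A_i}L_a$, and $Y_i$ has density $L_a1_{A_i}/w_i$. Cells of zero weight are discarded. Almost every realization is a cell discretization of the kind just described.
- **(I) I.i.d. data.** $L_a$ is a probability density, the $Y_i$ are $n$ samples from it, and $w_i=1/n$.

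The data are *regular* in case (I), and in case (S) if all cells have volume at least $c\varepsilon^{2d}$. Regularity is used only for lower bounds. Define
$$\hat\mu_D=\bigotimes_{e=1}^m\ \sum_{i\in I_{\tau(e)}}w_i\delta_{Y_i},\qquad \hat\mu_\beta=\Theta_\beta\hat\mu_D,\qquad \hat\nu_\beta=\hat\mu_\beta/|\hat\mu_\beta|.$$
Then $\hat\nu_\beta(f)$ is the data-driven expectation of [1], unmodified. Upper bounds for $\hat\mu_\beta$ pass to $\hat\nu_\beta$, because
$$|\mu_\infty|\,|\hat\nu_\beta(f)-\nu_\infty(f)|\le|(\hat\mu_\beta-\mu_\infty)(f)|+\|f\|_\infty|(\hat\mu_\beta-\mu_\infty)(1)|.\tag{1}$$

Throughout, $\varepsilon$ is small, $\beta\ge\beta_*:=8(1+\beta_0+c_0)$, and
$$\vartheta:=\beta\varepsilon^4,\qquad\text{so that}\qquad (nt^d)^{-1}=\vartheta^{d/2}.$$
Constants $c,C>0$ may depend on the system and the likelihoods. They do not depend on $\varepsilon$, $\beta$ or the test function, and they depend on the cells only through the regularity constant.

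**Theorem 1 (sharp threshold).** Assume (H1)–(H3), and (S) or (I).

(a) If $\vartheta\le1$, then for every bounded Borel $f$ and every integer $p\ge1$,
$$\big|\mathbb E\big[(\hat\mu_\beta(f)-\mu_\beta(f))^p\big]\big|\le C_p\|f\|_\infty^p\,\vartheta^{\frac d2\lceil p/2\rceil}.$$

(b) Along any sequence with $\beta_h\to\infty$ and $\beta_h\varepsilon_h^4\to0$, we have $\|\hat\mu_{\beta_h}-\mu_\infty\|_F\to0$ in probability. The convergence is almost sure if $\sum_h(\beta_h\varepsilon_h^4)^q<\infty$ for some $q>0$.

(c) Let the data be regular and $0<\vartheta_0\le\frac12$. There is $c(\vartheta_0)>0$ such that, for all sufficiently small $\varepsilon$, with probability at least $1-C\vartheta_0^{d/2}$,
$$\|\hat\nu_\beta-\nu_\infty\|_F\ge c(\vartheta_0)\quad\text{simultaneously for all }\beta\ge\vartheta_0\varepsilon^{-4}.$$
Here $C$ does not depend on $\vartheta_0$.

In particular, for regular data with $\varepsilon_h\to0$ and $\beta_h\to\infty$, **$\hat\nu_{\beta_h}\to\nu_\infty$ in probability if and only if $\beta_h\varepsilon_h^4\to0$.**

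Let $r_e$ be the dimension of the projection of $E_0$ to the $e$-th factor of $Z$, and let $r=\min_er_e$. Projecting (H3) gives $d\le r\le2d$. Put
$$\psi_1(t)=\sqrt t,\qquad\psi_2(t)=t\sqrt{\log(1/t)},\qquad\psi_r(t)=t\quad(r\ge3).$$

**Theorem 2 (rates).** Assume (H1)–(H3), and (S) or (I).

(a) If $\beta\varepsilon^2$ is bounded by a fixed constant, then
$$\mathbb E\|\hat\mu_\beta-\mu_\beta\|_F\le C\big(t+(\varepsilon/t)^d\psi_r(t)\big).$$
Hence, under (R),
$$\mathbb E\|\hat\mu_\beta-\mu_\infty\|_F\le C\begin{cases}\varepsilon,& r\ge3,\ \ \beta=\varepsilon^{-2},\\ \varepsilon\sqrt{\log(1/\varepsilon)},& r=2,\ \ \beta=\varepsilon^{-2},\\ \varepsilon^{2/3},& r=1,\ \ \beta=\varepsilon^{-4/3}.\end{cases}$$

(b) Let the data be regular. Every random finite measure $\lambda$ on $Z\times Z$ whose first marginal is carried by the atoms of $\hat\mu_D$ satisfies $\mathbb E\|\lambda-\mu_\infty\|_F\ge c\varepsilon$. So no schedule and no reweighting beats the order $\varepsilon$.

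(c) If $r=2d$ and $\vartheta\le1$, then $\mathbb E|\hat\mu_\beta(f)-\mu_\beta(f)|^2\le C\|f\|_\infty^2(n^{-1}+\vartheta^d)$.

The case $r\ge3$ includes discretized plane and spatial elasticity, where $d=3$ or $6$. For trusses ($d=1$) with $r=2$, part (c) and (R) show that $\beta=n$ estimates every bounded Lipschitz observable at the parametric rate $n^{-1/2}$.

The next theorem involves no randomness in the data. It uses the transport-map setting of [1, Theorem 5.5]. Identify $Z$ with Euclidean $\mathbb R^{2N}$. Write affine $N$-planes as $E=O(\mathbb R^N\times\{b\})$ with $O\in O(2N)$ and $b\in\mathbb R^N$. Give them the invariant measure $dE=dO\,db$.

**Theorem 3 (all data, almost all constraint sets).** Let $L\ge0$ be bounded and continuous on $Z$, and let $\mathcal T$ be the set of planes for which (H2) holds with some constants. Each plane of $\mathcal T$ has a neighbourhood $\mathcal U\subset\mathcal T$ with the following property. For large $\beta$ and every Borel map $T:Z\to Z$ with $\|Ty-y\|\le\varepsilon$, the measures $\tilde\mu^E_\beta=\Theta^E_\beta(T_\#(L\,dy))$ satisfy:

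(a) If $\beta\varepsilon^4\le1$ and $\|f\|_{BL}\le1$, then
$$\int_{\mathcal U}|\tilde\mu^E_\beta(f)-\mu^E_\beta(f)|\,dE\le C(\beta^{-1/2}+\beta^{1/4}\varepsilon).$$

(b) If $N\ge3$ and $\beta\varepsilon^2\le1$, then $\int_{\mathcal U}\|\tilde\mu^E_\beta-\mu^E_\beta\|_F\,dE\le C\beta^{-1/2}$. At $\beta=\varepsilon^{-2}$ this bound is $C\varepsilon$.

Consequently, for every sequence of such maps with $\beta_h\to\infty$ and $\beta_h\varepsilon_h^4\to0$, we have $\|\tilde\mu^E_{\beta_h}-\mu^E_\infty\|_F\to0$ locally in measure on $\mathcal T$. Convergence holds for almost every $E\in\mathcal T$ if $\sum_h(\beta_h^{-1/2}+\beta_h^{1/4}\varepsilon_h)<\infty$.

Some exceptional set of data or constraints is unavoidable, as parts (a) and (b) of the next result show.

**Proposition 4.** Let $m=1$ and $E=\mathbb R^N\times\{0\}\subset\mathbb R^{2N}$. For a large constant $C_1=C_1(N)$, let $\mathcal L$ be the class of smooth $L>0$ with $L\le C_1e^{-\|y\|^2/2}$ and $\|\nabla\log L\|\le C_1(1+\|y\|)$.

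(a) Some $L\in\mathcal L$ has cell discretizations whose thermalized mass tends to $0$ whenever $\beta\varepsilon^2\to\infty$.

(b) Any method that recovers $\mu_\infty$ from the weighted points has flat-norm error at least $c\varepsilon^{1/2}$ for some $L\in\mathcal L$ and some cell discretization of it with diameters at most $\varepsilon$.

(c) For $N=1$ and scheme (I), any estimator has expected flat-norm error at least $c\varepsilon^{2/3}$ for some probability density $L\in\mathcal L$.

**Ideas used.** For $m=1$ and i.i.d. data, the threshold is the classical bandwidth condition $nt^N\to\infty$ of kernel estimation. For $m>1$ the tuples of data points are strongly dependent, and $\hat\mu_\beta(f)$ is a relative of the local $U$-statistics of Giné and Mason [4]. We expand its moments over coincidence patterns, as is done for linear systems in random sets [5], where the threshold depends on the subsystems. The key point here is Lemma 5: under (H3), no subsystem and no reuse of data can change the threshold. The $H^{-1}$ argument is borrowed from optimal matching [6]. Theorem 3 uses the Fourier-averaging method behind the Marstrand–Kaufman–Mattila projection theorems [7].

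## 3. Coincidence estimates

We use the elementary bounds, valid for $\|v\|\le t$,
$$G_t(x+v)\le CG_{2t}(x),\qquad|G_t(x+v)-G_t(x)|\le C\tfrac{\|v\|}{t}G_{2t}(x),\qquad\|x\|G_t(x)\le Ct\,G_{2t}(x).\tag{2}$$
Define
$$K_t(y)=\int_EG_t(y-z)\,d\mathcal H^N(z)=c_Kt^{-N}e^{-\operatorname{dist}(y,E)^2/t^2}.$$

Fix $p\ge1$. A *position* is a pair $s=(j,e)\in\{1,\dots,p\}\times\{1,\dots,m\}$. It lies in row $j$ and has material $\tau(s)=\tau(e)$. An *array* assigns to each position an index $i_s\in I_{\tau(s)}$. Its *pattern* $\Pi$ is the partition of the positions according to equality of indices. Each block of $\Pi$ involves only one material. Put
$$\Delta_\Pi=\{y\in Z^p:\ y_s=y_{s'}\text{ whenever }s,s'\text{ lie in one block}\},$$
$$k(\Pi)=pm-|\Pi|,\qquad\kappa(\Pi)=\operatorname{codim}(E_0^p+\Delta_\Pi).$$

**Lemma 5.** $\kappa(\Pi)\le d\,k(\Pi)$.

*Proof.* Let $\Lambda=\prod_s\Lambda_{\tau(s)}$, which has dimension $dpm$. By (H3), the natural map $\Lambda\to Z^p/(E_0^p+\Delta_\Pi)$ is onto. Its kernel contains $\Lambda\cap\Delta_\Pi$, which has dimension $d|\Pi|$. ∎

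The trivial bound is $\kappa\le2dk$. This gain of a factor two is what turns $\varepsilon^2$ into $\varepsilon^4$.

**Lemma 6.** In a Euclidean space, let $F=x_0+F_0$ be an affine subspace of codimension $q$. Let $\Delta$ be a linear subspace, and put $\kappa=\operatorname{codim}(F_0+\Delta)$. Fix $c>0$. For $0<t\le1$ and every $v$,
$$\int_\Delta t^{-q}e^{-c\operatorname{dist}(x+v,F)^2/t^2-c\|x+v\|^2}dx\le Ct^{-\kappa}e^{-c\operatorname{dist}(v,\Delta)^2}.$$

*Proof.* By translation in $\Delta$ we may assume $v\perp\Delta$. Write $x=x'+x''$, with $x'\in\Delta\cap F_0$ and $x''$ in its orthogonal complement $\Delta''$ in $\Delta$. Then $\dim\Delta''=q-\kappa$, and the orthogonal projection $P$ onto $F_0^\perp$ is injective on $\Delta''$. Moreover,
$$\operatorname{dist}(x+v,F)=\|Px''+P(v-x_0)\|,\qquad\|x+v\|^2\ge\|x'\|^2+\|v\|^2.$$
The Gaussian integral in $x''$ is at most $Ct^{q-\kappa}$, uniformly in $v$. The one in $x'$ is a constant. ∎

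Let $Y^0=Y,Y^1,Y^2,\dots$ be independent copies of all the data. For a labelling $\gamma$ of the positions by nonnegative integers, define a measure on $Z^p$ by
$$M_{\Pi,\gamma}=\sum_{\text{arrays with pattern }\Pi}\Big(\prod_sw_{i_s}\Big)\operatorname{Law}\big((Y^{\gamma(s)}_{i_s})_s\big).$$

**Lemma 7.** Let $k=k(\Pi)$ and $\alpha=1/(pm)$. For every Borel $H\ge0$,
$$M_{\Pi,0}(H)\le Cn^{-k}\int_{\Delta_\Pi}H\,(L^{\otimes p})^\alpha.\tag{3}$$
For every $\gamma$ and every $\beta\ge\beta_*/4$,
$$M_{\Pi,\gamma}(K_t^{\otimes p})\le Cn^{-k}t^{-\kappa(\Pi)}\le C\vartheta^{dk/2}.\tag{4}$$

*Proof.* Let $\phi_i$ be $w_i$ times the density of $Y_i$. In both schemes $\sum_{i\in I_a}\phi_i=L_a$ a.e., $w_i\le C/n$, and
$$\sum_{i\in I_a}\prod_{j=1}^l\phi_i(x_j)\le\prod_{j=1}^lL_a(x_j)\prod_{j=2}^l\chi(x_j-x_1).$$
Here $\chi=1_{\{|x|\le\varepsilon\}}$ in (S) and $\chi\equiv1/n$ in (I). In both cases $\chi$ has integral at most $C/n$ over every unit ball.

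Different blocks carry different indices, so they give independent variables. We factor the law accordingly and then drop the requirement that these indices differ. This gives $M_{\Pi,\gamma}\le\bigotimes_{B\in\Pi}M_B$, where for a block of material $a$,
$$M_B=\sum_{i\in I_a}w_i^{|B|}\operatorname{Law}\big((Y_i^{\gamma(s)})_{s\in B}\big).$$

Split $B$ into the level sets $B_1,\dots,B_l$ of $\gamma$. The measure $M_B$ lives on the points with $y_s=x_j$ for all $s\in B_j$. Its density in $(x_1,\dots,x_l)$ is
$$\sum_iw_i^{|B|-l}\prod_{j=1}^l\phi_i(x_j)\le Cn^{-(|B|-l)}\prod_{s\in B}L_a(y_s)^\alpha\prod_{j=2}^l\chi(x_j-x_1).$$
The last step uses that $L_a$ is bounded and $\alpha|B_j|\le1$.

In each block, take $x_1$ and the differences $x_j-x_1$ as variables. Choose one position in the set $B_1$ of each block, and let $\Delta'$ be the space of vectors vanishing at the chosen positions. Then $Z^p=\Delta_\Pi\oplus\Delta'$, and we obtain
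$$M_{\Pi,\gamma}(H)\le C\int_{\Delta'}\int_{\Delta_\Pi}\big(H\,(L^{\otimes p})^\alpha\big)(x+v)\,dx\,\lambda(dv).$$
The measure $\lambda$ gives every unit ball a mass at most $C\prod_Bn^{-(|B|-l)}n^{-(l-1)}=Cn^{-k}$. If $\gamma\equiv0$, then every $l$ equals $1$ and $\lambda=n^{-k}\delta_0$. This proves (3).

By (H2) and $\beta\ge2\beta_0$,
$$K_t(y)L(y)^\alpha\le Ct^{-N}e^{-\operatorname{dist}(y,E)^2/(2t^2)-\alpha c_0\|y\|^2}.$$
Take $H=K_t^{\otimes p}$ and apply Lemma 6 with $F=E^p$. Since $\operatorname{dist}(v,\Delta_\Pi)\ge c\|v\|$ on $\Delta'$, the inner integral is at most $Ct^{-\kappa(\Pi)}e^{-c\|v\|^2}$. Also $\int e^{-c\|v\|^2}d\lambda\le Cn^{-k}$. This proves the first inequality in (4), and Lemma 5 gives the second. ∎

## 4. Proof of Theorem 1

For a tuple $\mathbf i\in\prod_eI_{\tau(e)}$, write $w_{\mathbf i}=\prod_ew_{i_e}$ and $Y_{\mathbf i}=(Y_{i_e})_e$. Put
$$F(y)=\int_Ef(y,z)G_t(y-z)\,d\mathcal H^N(z),\qquad\text{so that}\quad|F|\le\|f\|_\infty K_t.$$
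Since $\sum_{i\in I_a}\phi_i=L_a$,
$$\hat\mu_\beta(f)=\sum_{\mathbf i}w_{\mathbf i}F(Y_{\mathbf i}),\qquad\mu_\beta(f)=\sum_{\mathbf i}w_{\mathbf i}\,\mathbb EF(Y^1_{i_1},\dots,Y^m_{i_m}).$$
By (4) with $p=1$, $\hat\mu_{\beta_*/4}$ is almost surely finite. Hence so are all $\hat\mu_\beta$ with larger $\beta$. The same estimate gives
$$\mathbb E|\hat\mu_\beta|+|\mu_\beta|\le C\qquad\text{for }\beta_*/4\le\beta\le\varepsilon^{-4}.\tag{5}$$

**(a)** Let $X_{\mathbf i}=F(Y_{\mathbf i})-\mathbb EF(Y^1_{i_1},\dots,Y^m_{i_m})$. The moment in question is the sum over all arrays
$$\sum_{\mathbf i^1,\dots,\mathbf i^p}w_{\mathbf i^1}\cdots w_{\mathbf i^p}\,\mathbb E[X_{\mathbf i^1}\cdots X_{\mathbf i^p}].$$

Expand the product into $2^p$ terms. The expected absolute value of each is at most $\|f\|_\infty^p\,\mathbb EK_t^{\otimes p}((Y_{i_s}^{\gamma(s)})_s)$. Here $\gamma=0$ on the rows where the random summand is chosen, and $\gamma$ takes distinct nonzero values at all other positions. By (4), the series converges absolutely, and the arrays with pattern $\Pi$ contribute at most
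$$C\|f\|_\infty^p\,n^{-k(\Pi)}t^{-\kappa(\Pi)}\le C\|f\|_\infty^p\,\vartheta^{dk(\Pi)/2}.\tag{6}$$

Suppose every position of some row $j$ is a singleton of $\Pi$. Then $X_{\mathbf i^j}$ has mean zero and is independent of the other factors, so the contribution vanishes. Otherwise at least $p$ positions lie in blocks of size two or more, and
$$k(\Pi)=\sum_B(|B|-1)\ge\lceil p/2\rceil.$$
There are finitely many patterns and $\vartheta\le1$, so (a) follows.

**(b)** Fix a countable family of Lipschitz functions consisting of $1$ and a uniformly dense subset of $C_c(Z\times Z)$. For finite positive measures, convergence on this family implies narrow convergence.

Suppose $\sum_h\vartheta_h^q<\infty$. Apply (a) with an even $p\ge4q/d$, then Markov's inequality and the Borel–Cantelli lemma. Almost surely, $\hat\mu_{\beta_h}(f)-\mu_{\beta_h}(f)\to0$ for every $f$ in the family. Since $\mu_{\beta_h}\to\mu_\infty$, we get $\hat\mu_{\beta_h}\to\mu_\infty$ almost surely.

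If only $\vartheta_h\to0$, every subsequence has a further subsequence along which $\vartheta_h$ is summable. This gives convergence in probability.

**(c)** We show that a single data tuple captures a fixed share of the local mass. Choose a closed ball $Q\subset Z$, centred on $E$, on which $L>0$. Each $L_{\tau(e)}$ is bounded below near the $e$-th projection of $Q$. By regularity, $w_{\mathbf i}\asymp n^{-m}$ whenever $Y_{\mathbf i}\in Q$, and there are finitely many such tuples. Put
$$D_{\mathbf i}=\operatorname{dist}(Y_{\mathbf i},E),\qquad S(\beta)=\sum_{Y_{\mathbf i}\in Q}e^{-\beta D_{\mathbf i}^2}.$$
Since $n^mt^N=(\beta\varepsilon^4)^{-N/2}$,
$$S(\beta)\asymp(\beta\varepsilon^4)^{-N/2}\,\hat\mu_\beta(Q\times Z).\tag{7}$$

Let $\beta_1=\vartheta_0\varepsilon^{-4}$ and $b=\mu_\infty(Q\times Z)>0$. As $\mu_\infty(\partial Q\times Z)=0$, we have $\mu_\beta(Q\times Z)\to b$. Apply (a) with $p=2$ and Chebyshev's inequality. For small $\varepsilon$, with probability at least $1-C\vartheta_0^{d/2}$, both $\hat\mu_{\beta_1}(Q\times Z)$ and $\hat\mu_{2\beta_1}(Q\times Z)$ lie in $[b/2,2b]$. We work on this event.

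Let $y_*$ be a data tuple in $Q$ at the smallest distance $D_*$ from $E$. The ratio $e^{-\beta D_*^2}/S(\beta)$ is nondecreasing in $\beta$, and $S(2\beta_1)\le e^{-\beta_1D_*^2}S(\beta_1)$. By (7), for every $\beta\ge\beta_1$,
$$\frac{e^{-\beta D_*^2}}{S(\beta)}\ge\frac{S(2\beta_1)}{S(\beta_1)^2}\ge c\vartheta_0^{N/2}.$$
The weights in $Q$ are comparable, so $\nu=\hat\nu_\beta$ satisfies
$$\nu(\{y\}\times Z)\ge c\vartheta_0^{N/2}\,\nu(Q\times Z)\quad\text{for some }y\in Q.\tag{8}$$

The set of probability measures satisfying (8) has positive flat distance from $\nu_\infty$. Otherwise there would be such measures $\nu_j\to\nu_\infty$, with points $y_j\to y$. Then $\nu_j(Q\times Z)\to\nu_\infty(Q\times Z)>0$. The portmanteau theorem, applied to small closed balls about $y$, would give $\nu_\infty(\{y\}\times Z)>0$, which is false. This proves (c).

For the final assertion, sufficiency follows from (b) and (1). If $\limsup\vartheta_h>0$, apply (c) along a subsequence, with $\vartheta_0<\limsup\vartheta_h$ so small that $C\vartheta_0^{d/2}\le\frac12$. ∎

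## 5. Proof of Theorem 2

For a function $u$ on $E$, let $\|u\|_{F(E)}$ be the flat norm of $u\,\mathcal H^N|_E$. Replacing a test function $f(y,z)$ by $f(z,z)$ and using (2), we find for positive measures $\lambda,\lambda'$ on $Z$ that
$$\|\Theta_\beta\lambda-\Theta_\beta\lambda'\|_F\le Ct\big(|\Theta_{\beta/4}\lambda|+|\Theta_{\beta/4}\lambda'|\big)+\sqrt2\,\|G_t*(\lambda-\lambda')\|_{F(E)}.\tag{9}$$
Let $\omega(z)=(1+\|z\|^2)^N$. Since $\|\varphi/\omega\|_{H^1(E)}\le C\|\varphi\|_{BL}$,
$$\|u\|_{F(E)}\le C\|\omega u\|_{H^{-1}(E)}.\tag{10}$$
The constants in (9) and (10) do not depend on $E$.

**(a)** On $E$, put $\hat\rho=G_t*\hat\mu_D$ and $\rho=G_t*L$. Apply Theorem 1(a) with $p=1$ and $f(y,z)=\operatorname{sign}(\mathbb E\hat\rho(z)-\rho(z))$. Since $\varepsilon\le Ct$,
$$\|\mathbb E\hat\rho-\rho\|_{L^1(E)}\le C(\varepsilon^2/t)^d\le Ct.$$
By (5), (9) and (10), it remains to prove
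$$\mathbb E\|\omega(\hat\rho-\mathbb E\hat\rho)\|^2_{H^{-1}(E)}\le C(\varepsilon/t)^{2d}\psi_r(t)^2.\tag{11}$$

Tuples with no common index are independent, and the covariance of two nonnegative variables is at most the expectation of their product. Hence, with $p=2$,
$$\operatorname{Cov}(\hat\rho(z),\hat\rho(z'))\le\sum_\Pi M_{\Pi,0}\big(G_t(\cdot-z)\otimes G_t(\cdot-z')\big),$$
where $\Pi$ runs over the patterns having a block that meets both rows.

For $z\in E$ we have $\operatorname{dist}(y,E)\le\|y-z\|$ and $\|y\|^2\ge\frac12\|z\|^2-\|y-z\|^2$. So (H2) gives
$$L(y)^\alpha G_t(y-z)\le Ct^{-2N}e^{-\|y-z\|^2/(2t^2)-c\|z\|^2}.$$
Insert this in (3) and integrate over $\Delta_\Pi$, which has dimension $4N-2dk$. The term of $\Pi$ is at most
$$C(\varepsilon/t)^{2dk}\,e^{-c\|z\|^2-c\|z'\|^2}\,e^{-\operatorname{dist}((z,z'),\Delta_\Pi)^2/(2t^2)}.$$
This bound holds for every pattern. It therefore also shows $\mathbb E\|\omega\hat\rho\|_{L^2(E)}^2<\infty$, which justifies Fubini's theorem below.

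If $(1,e)$ and $(2,e')$ lie in one block, then $k\ge1$ and $\operatorname{dist}((z,z'),\Delta_\Pi)\ge c|z_e-z'_{e'}|$. Since $\varepsilon/t$ is bounded,
$$\omega(z)\omega(z')\operatorname{Cov}(\hat\rho(z),\hat\rho(z'))\le C(\varepsilon/t)^{2d}e^{-c\|z'\|^2}\sum_{e,e'}e^{-c|z_e-z'_{e'}|^2/t^2}.\tag{12}$$

Let $h_s$ be the heat kernel on $E_0$. Then
$$\|u\|_{H^{-1}(E)}^2=\int_0^\infty e^{-s}\iint_{E\times E}h_s(z-z')u(z)u(z')\,dz\,dz'\,ds.$$
The kernel is nonnegative, so after taking expectations we may insert the one-sided bound (12).

Fix $z'$. The image of the probability measure $h_s(z-z')\,dz$ under $z\mapsto z_e$ has density at most $Cs^{-r_e/2}$ on an affine space of dimension $r_e\ge r$. Therefore
$$\int_Eh_s(z-z')\,e^{-c|z_e-z'_{e'}|^2/t^2}dz\le C\min\{1,(t^2/s)^{r/2}\}.$$
Finally,
$$\int_0^\infty e^{-s}\min\{1,(t^2/s)^{r/2}\}\,ds\le C\psi_r(t)^2.$$
Integrating in $z'$ gives (11). The three rates follow by substitution, noting that $r=1$ forces $d=1$.

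**(b)** Let $a=\tau(1)$, let $\mathcal D=\{Y_i:i\in I_a\}$, and let $Q$ be as in Section 4. For $z\in Q\cap E$, let $B\subset V$ be the ball of radius $c_1\varepsilon$ about $z_1$. By regularity, every $i\in I_a$ with $\mathbb P(Y_i\in B)>0$ has $w_i\ge c/n$. So for a small fixed $c_1$,
$$\mathbb P(\mathcal D\cap B\ne\emptyset)\le\sum_{i\in I_a}w_i^{-1}\int_B\phi_i\le Cn\int_BL_a\le Cc_1^{2d}\le\tfrac12.$$
The function $f(y,z)=\min\{1,\operatorname{dist}(y_1,\mathcal D)\}$ has $\|f\|_{BL}\le C$ and $\lambda(f)=0$. Hence
$$C\,\mathbb E\|\lambda-\mu_\infty\|_F\ge\mathbb E\,\mu_\infty(f)\ge\tfrac12c_1\varepsilon\,\mu_\infty(Q\times Z).$$

**(c)** Use (6) with $p=2$. The pattern with $k=0$ contributes zero, and those with $k\ge2$ contribute at most $C\|f\|_\infty^2\vartheta^d$. A contributing pattern with $k=1$ has a single nontrivial block, of the form $\{(1,e),(2,e')\}$. Then $\Delta_\Pi$ is the kernel of $(y,y')\mapsto y_e-y'_{e'}$. If $r=2d$, this map already sends $E_0^2$ onto $V$. So $\kappa(\Pi)=0$, and the contribution is at most $C\|f\|_\infty^2/n$. ∎

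## 6. Proof of Theorem 3

**Localization.** Let $E_*\in\mathcal T$ have constants $C_0,\beta_0,c_0$, and choose $\eta>0$ with $16\beta_0\eta^2\le c_0$. On the set
$$\Gamma=\{y:\operatorname{dist}(y,E_*)\le2\eta(1+\|y\|)\},$$
(H2) gives $L\le Ce^{-c_0\|y\|^2/2}$. Let $\mathcal U$ be a relatively compact neighbourhood of $E_*$ on which
$$|\operatorname{dist}(y,E)-\operatorname{dist}(y,E_*)|\le\eta(1+\|y\|)\quad\text{for all }y.$$
For $E\in\mathcal U$ and $y\notin\Gamma$ we have $\operatorname{dist}(y,E)\ge\eta(1+\|y\|)$. As $L$ is bounded, it follows that $\mathcal U\subset\mathcal T$.

If $\varepsilon\le\eta/2$, then also $\operatorname{dist}(Ty,E)\ge\frac\eta2(1+\|y\|)$ for these $y$. So $L1_{Z\setminus\Gamma}$ contributes a mass at most
$$C\int_Zt^{-N}e^{-\eta^2(1+\|y\|)^2/(4t^2)}dy\le Ct$$
to each of $\mu^E_\beta$ and $\tilde\mu^E_\beta$. The proofs of (a) and (b) do not use continuity of $L$. We may therefore replace $L$ by $L1_\Gamma$ and assume $0\le L\le Ce^{-c\|y\|^2}$.

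Since $\int K_t^E(y)\,db=1$, for every $\beta$ we have
$$\int|\mu^E_\beta|\,dE=\int|\tilde\mu^E_\beta|\,dE=\|L\|_{L^1}.\tag{13}$$

**(a)** Put $\varphi(y)=f(y,y)$, $g=\varphi L$ and $\lambda=T_\#(g\,dy)-g\,dy$. Replace $f(y,z)$ by $\varphi(y)$, and then $\varphi(Ty)$ by $\varphi(y)$. By (2) and (13),
$$\int\big|\tilde\mu^E_\beta(f)-\mu^E_\beta(f)-\lambda(K^E_t)\big|\,dE\le C(t+\varepsilon).\tag{14}$$
The Fourier transform of $b\mapsto\lambda(K_t^E)$ at $x\in\mathbb R^N$ is $\mathcal F\lambda(O(0,x))\,e^{-t^2|x|^2/4}$. Plancherel's theorem and polar coordinates give
$$\int|\lambda(K^E_t)|^2\,dE=C\int_{\mathbb R^{2N}}|\mathcal F\lambda(\zeta)|^2\,\|\zeta\|^{-N}e^{-t^2\|\zeta\|^2/2}\,d\zeta.\tag{15}$$

For $s\ge\varepsilon$, (2) gives $|G_s*\lambda|\le C(\varepsilon/s)\,G_{2s}*|g|$. Hence $\|G_s*\lambda\|_2^2\le C(\varepsilon/s)^2$.

For $s<\varepsilon$, the bound $G_s\le(\varepsilon/s)^{2N}G_\varepsilon$ and (2) give $\|G_s*\lambda\|_\infty\le C(\varepsilon/s)^{2N}$. Also $\|G_s*\lambda\|_1\le C$. Hence $\|G_s*\lambda\|_2^2\le C(\varepsilon/s)^{2N}$.

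Taking $s=1/R$, we conclude that
$$\int_{\|\zeta\|\le R}|\mathcal F\lambda|^2\le C\big((R\varepsilon)^2+(R\varepsilon)^{2N}\big).$$
On the unit ball, $|\mathcal F\lambda|\le C\varepsilon$. Split the rest of the integral (15) into dyadic shells and use $R^{2-N}\le R$ for $R\ge1$. This bounds (15) by
$$C\varepsilon^2+C\sum_{R=2,4,8,\dots}\big(R\varepsilon^2+(R\varepsilon^2)^N\big)e^{-t^2R^2/8}\le C\varepsilon^2/t,$$
because $\varepsilon^2/t\le1$. The Cauchy–Schwarz inequality on $\mathcal U$ and (14) prove (a).

**(b)** Let $u=G_t*(T_\#(L\,dy)-L\,dy)$, a Schwartz function on $Z$. Then $u=\operatorname{div}W$, where
$$W(x)=-\int_Z\int_0^1(Ty-y)\,G_t\big(x-y-s(Ty-y)\big)\,ds\,L(y)\,dy.$$
Since $\varepsilon\le t$, (2) gives $\|W(x)\|\le C\varepsilon\,(G_{2t}*L)(x)\le C\varepsilon e^{-c\|x\|^2}$. From $\omega u=\operatorname{div}(\omega W)-\nabla\omega\cdot W$ we get $\|\omega u\|_{H^{-1}(Z)}\le C\varepsilon$.

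Let $P_O$ be the orthogonal projection onto $O(\mathbb R^N\times\{0\})$. By Plancherel's theorem,
$$\int\|\omega u\|^2_{H^{-1}(E)}\,dE=C\int|\mathcal F(\omega u)(\zeta)|^2\int\frac{dO}{1+\|P_O\zeta\|^2}\,d\zeta.$$
For $N\ge3$ the function $(x_1^2+\dots+x_N^2)^{-1}$ is integrable on the unit sphere of $\mathbb R^{2N}$. So the inner integral is at most $C/(1+\|\zeta\|^2)$, and the whole expression is at most $C\varepsilon^2$. Now (9), (10) and (13) give the bound $C(t+\varepsilon)\le Ct$.

The convergence statements follow from (a) as in the proof of Theorem 1(b), after covering $\mathcal T$ by countably many sets $\mathcal U$. ∎

## 7. Proof of Proposition 4

Write $y=(\xi,\eta)\in\mathbb R^N\times\mathbb R^N$ and $L^0=\pi^{-N}e^{-\|y\|^2}$. Put $\delta=\varepsilon/(4\sqrt{2N}+2)$. Use the cubes $A_j=4\delta(j+[0,1)^{2N})$, with their centres as data points and with weights $\int_{A_j}L^0$.

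**(a)** Summing first over the $\xi$-directions, the thermalized mass is at most
$$C(\delta/t)^N\sum_{j\in(\mathbb Z+1/2)^N}e^{-16\delta^2|j|^2/t^2}.$$
This tends to $0$ as $\delta/t\to\infty$.

**(b)** Let $T$ add $\delta\sin\xi_1\sin(\eta_1/\sqrt\delta)$ to the coordinate $\eta_1$. For $\delta\le\frac14$ it is a diffeomorphism that moves points by at most $\delta$. Its Jacobian is
$$J=1+\sqrt\delta\,\sin\xi_1\cos(\eta_1/\sqrt\delta)\in[\tfrac12,\tfrac32].$$
Both $DT$ and $\nabla J$ are bounded uniformly in $\delta$, so $L^1=J\,(L^0\circ T)$ lies in $\mathcal L$.

The cell $T^{-1}A_j$ has diameter at most $\varepsilon$ and contains the centre of $A_j$. Moreover $\int_{T^{-1}A_j}L^1=\int_{A_j}L^0$. So the same weighted points are a cell discretization of both likelihoods.

On $E$ we have $L^1=(1+\sqrt\delta\sin\xi_1)L^0$. Testing with $\sin\xi_1$ shows that the two measures $\mu_\infty$ are at least $c\sqrt\delta$ apart. Any method errs by at least half of this distance for one of them.

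**(c)** Let $s=n^{-1/3}=\varepsilon^{2/3}$ and $L^1=(1+s\sin\xi\,e^{-\eta^2/s^2})L^0$. This is a probability density in $\mathcal L$, and its measure $\mu_\infty$ is at least $cs$ from that of $L^0$. The $\chi^2$-divergence of $L^1$ from $L^0$ is at most $Cs^3=C/n$, so that of the $n$-fold products is bounded. By Le Cam's two-point bound [8, Theorem 2.2], every test between the two likelihoods errs with probability at least $c$ under one of them. This proves the claim. ∎

## 8. Extensions and scope

**Random loading.** In [1, §§5.1–5.2] the data are pairs $(y_i,z_i)$ approximating a joint likelihood on $Z\times Z$, and they are reweighted by $G_t(y_i-z_i)$. Take $m=1$, the phase space $Z\times Z$, and the diagonal as constraint set. Since $\|y-z\|^2=2\operatorname{dist}((y,z),\mathrm{diag})^2$, the reweighted measure is a fixed multiple of the first marginal of $\hat\mu_{2\beta}$. Our upper bounds pass to marginals, and the proofs of Theorems 1(c) and 2(b) use only the first marginal. So Theorems 1 and 2 also hold for random loading, provided the joint likelihood satisfies (H1) and (H2).

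**Measurement errors.** Suppose each data point is moved arbitrarily by at most $\delta\le ct$. By (2), $\hat\mu_\beta$ changes by at most $C(\delta/t)|\hat\mu_{\beta/4}|$ in the flat norm. By (5), convergence in probability persists if $\beta\varepsilon^4\to0$ and $\beta\delta^2\to0$. Arbitrary points in the cells correspond to $\delta=\varepsilon$, which recovers the condition of [1].

**Scope.** We assume bounded likelihoods and the Gaussian transversality of [2], whereas [1] allows slower decay. The exponents do not deteriorate with the number of members, but the constants depend on it. We do not determine whether a logarithmic factor is necessary for $r=2$. The optimality of $\varepsilon^{2/3}$ for $r=1$ is proved only in the i.i.d. setting of Proposition 4(c).
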